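\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{itheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\free}[1]{\mathbf F_{#1}}
\newcommand{\burn}[2]{\mathbf B_{#1}(#2)}
\newcommand{\gro}[3]{\langle #1,#2\rangle_{#3}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Outer automorphisms of periodic quotients\\ of normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
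\maketitle

\begin{abstract}
Let $H$ be a non-cyclic normal subgroup of a torsion-free hyperbolic group $G$. We prove that $G/H$ embeds in $\Out(H/H^n)$ for every large exponent $n$, odd or even, and we extend this result to groups with torsion and to acylindrical actions. When $H$ is finitely generated, $G/H$ is infinite and $n$ is odd, the image has finite index exactly when $H$ is neither a free product nor a surface group. We also show that a hyperbolic fully irreducible automorphism has virtually cyclic centralizer in the outer automorphism group of a free Burnside group of large odd exponent.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a group $H$, let $H^n$ be the subgroup generated by all $n$-th powers. If $H$ is the free group $\free r$, the periodic quotient $H/H^n$ is the free Burnside group $\burn rn$. For $r\geq 2$ this group is infinite when $n$ is large, by the work of Novikov and Adian \cite{NA68} for odd exponents and of Ivanov \cite{Iva94} and Lysenok \cite{Lys96} for even ones. Geometric proofs were later given by Delzant and Gromov \cite{DG08} in the odd case and by Coulon \cite{Cou18} in the even case.

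Much less is known about the automorphisms of periodic quotients. Cherepanov found automorphisms of $\burn 2n$ of infinite order \cite{Che05}. Coulon then proved the following general result \cite{Cou13}. Let $1\to H\to G\to F\to 1$ be a short exact sequence in which $G$ is hyperbolic and torsion-free, $H$ is non-trivial and finitely generated, and $F$ is torsion-free. Then $F$ embeds in $\Out(H/H^n)$ for all large odd $n$. He later extended the underlying construction to acylindrical actions \cite{Cou16}, and noted, without giving details, that the method of \cite{Cou18} could be used to study $\Out(\burn rn)$ for even $n$. Coulon and Hilion showed that an automorphism of $\free r$ has infinite order in some $\Out(\burn rn)$ if and only if it grows exponentially \cite{CH17}. Coulon and Sela proved that $\Aut(H)\to\Aut(H/H^n)$ is onto for large odd $n$, provided $H$ is itself a one-ended torsion-free hyperbolic group without essential root splitting \cite{CS21}.

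We consider two questions about the embedding theorem of \cite{Cou13}. Which of its hypotheses are needed? How much of $\Out(H/H^n)$ does it account for? Here is what we obtain on the second question for free Burnside groups. Recall that $\Phi\in\Out(\free r)$ is \emph{hyperbolic} if its mapping torus is a hyperbolic group, and \emph{fully irreducible} if no positive power of $\Phi$ preserves the conjugacy class of a non-trivial proper free factor.

\begin{itheo}[see Section \ref{sec:burnside}]\label{intro:burnside}
Let $r\geq 3$ and let $\Phi\in\Out(\free r)$ be hyperbolic and fully irreducible. There is a power of two $\kappa$ such that the following holds for every sufficiently large $n$ which is odd or divisible by $\kappa$. The map $\Out(\free r)\to\Out(\burn rn)$ sends the normalizer of $\langle\Phi\rangle$ isomorphically onto the normalizer of its image. In particular, the centralizer of $\Phi$ in $\Out(\burn rn)$ is virtually cyclic.
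\end{itheo}

This is a consequence of our main theorem. We call a group \emph{rigid} if it is finitely generated and does not split over a virtually cyclic (possibly finite) subgroup. A group of isometries is \emph{purely loxodromic} if all its non-trivial elements are loxodromic. Normalizers are denoted by $N$ and centralizers by $Z$.

\begin{itheo}[Main Theorem]\label{intro:main}
Let $1\to H\to G\to F\to 1$ be a short exact sequence. Assume that $G$ acts acylindrically on a hyperbolic length space, that $H$ is non-elementary, and that the elliptic elements of $H$ have bounded order. There is an integer $\kappa\geq1$ with the following properties.
\begin{enumerate}
\item For every sufficiently large multiple $n$ of $\kappa$, the maps $F\to\Out(H)$ and $F\to\Out(H/H^n)$ have the same kernel. This kernel is finite, and it is trivial if $G$ has no non-trivial finite normal subgroup. If $H$ is purely loxodromic, the same holds for \emph{every} sufficiently large integer $n$.
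\item Suppose that $G$ is a hyperbolic group without non-trivial finite normal subgroup, acting on its Cayley graph. Let $P$ be a subgroup of $F$ whose preimage in $G$ is rigid. Then $N_F(P)$ has finite index in $N_{\Out(H)}(P)$, and for every sufficiently large multiple $n$ of $\kappa$ the map
\[
N_{\Out(H)}(P)\longrightarrow N_{\Out(H/H^n)}(P)
\]
is an isomorphism. If $H$ is torsion-free, then $\kappa$ is a power of two and the conclusion also holds for every sufficiently large odd $n$.
\end{enumerate}
\end{itheo}

Point (i) applies to every non-elementary normal subgroup of every hyperbolic group. In that setting, purely loxodromic means torsion-free. Thus, in the theorem of \cite{Cou13}, the finite generation of $H$, the assumption on $F$ and the parity of $n$ can all be dropped, and $G$ may have torsion. Point (i) also covers, for instance, purely pseudo-Anosov normal subgroups of mapping class groups.

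The two restrictions in (i) cannot simply be removed. Divisibility is needed when $H$ has torsion: if $H=\Z/2*\Z/2*\Z/2$ and $F=\Z/3$ permutes the factors, then $H/H^n$ is trivial for odd $n$. Some assumption on elliptic elements is needed too. In the Birman exact sequence of a closed hyperbolic surface, $G$ acts acylindrically on a curve graph \cite{Bow08}, yet the $n$-th power of a Dehn twist is trivial in $\Out(H/H^n)$.

For $P=1$, point (ii) says that $\Out(H/H^n)=\Out(H)$ whenever $H$ is rigid. This allows us to decide when the embedding is almost onto.

\begin{itheo}[see Section \ref{sec:index}]\label{intro:index}
Let $G$ be a torsion-free hyperbolic group, $H$ a non-trivial finitely generated normal subgroup of infinite index, and $F=G/H$. For every sufficiently large odd $n$, the group $F$ has finite index in $\Out(H/H^n)$ if and only if $H$ is neither a non-trivial free product nor the fundamental group of a closed surface. In this case $\Out(H)\to\Out(H/H^n)$ is an isomorphism.
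\end{itheo}

In the finite index case $H$ is never hyperbolic, by Paulin's theorem \cite{Pau91}, so the result of Coulon and Sela quoted above does not apply. The fact that $F$ has finite index in $\Out(H)$ when $H$ is rigid is due to Belegradek and Szczepa\'nski \cite{BS08}.

As in \cite{Cou13}, we write $G/H^n$ as a direct limit of groups $G_k$ acting on hyperbolic spaces, each one a small cancellation quotient of the previous one by relations taken in $H$. The construction is quoted from \cite{Cou16,Cou18}. Both parts of the main theorem are proved by going down this sequence, lifting a conjugating element for (i) and a homomorphism for (ii). For (ii) we follow the strategy of Coulon and Sela \cite{CS21}, also used in \cite{CSW25}: a homomorphism of small energy lifts, while large energies produce an $\R$-tree by the argument of Bestvina and Paulin \cite{Bes88,Pau91}.

Two difficulties are specific to our situation. First, the construction only controls the elementary subgroups of the image of $H$, and $F$ may have complicated torsion. We therefore prove a separate Margulis lemma for the pairs of elements of $G_k$ which generate a free subgroup of $F$ (Lemma \ref{res:transverse}). Second, the lift of an automorphism is at first only an injective endomorphism of a group which need not be hyperbolic. We show that it is onto by using infinitely many exponents at once.

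We do not know whether (ii) holds for all large even exponents when $H$ is torsion-free. Injectivity passes from an exponent to its multiples, but we have no such argument for surjectivity.

\paragraph{Outline of the paper.} Section \ref{sec:applications} derives Theorems \ref{intro:burnside} and \ref{intro:index} from the main theorem. Section \ref{sec:sc} states the results of small cancellation theory that we use and establishes the Margulis lemma. The main theorem is proved in Section \ref{sec:proof}.

\section{Automorphisms of periodic quotients}\label{sec:applications}

A pair $U=(u,v)$ of elements of a group is \emph{free} if it is a basis of a free subgroup of rank two. A subgroup of a hyperbolic group is either virtually cyclic or contains a free pair.

\subsection{Normalizers and free Burnside groups}\label{sec:burnside}

The rigidity assumption of the main theorem is often automatic.

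\begin{lemm}\label{res:splitting}
Let $1\to H\to\Gamma\to P\to1$ be exact, with $P$ infinite and $H$ finitely generated but not virtually cyclic. Let $T$ be the Bass--Serre tree of a splitting of $\Gamma$ over a virtually cyclic subgroup. Then $P$ is virtually cyclic, and $H$ acts minimally on $T$ with finite quotient and finite edge stabilizers.
\end{lemm}

\begin{proof}
If $H$ fixed a point, it would fix all of $T$, because it is normal, and so it would be virtually cyclic. Hence $H$ has a unique minimal subtree. This subtree is $\Gamma$-invariant, so it equals $T$, and $T/H$ is finite. It follows that an edge stabilizer of $\Gamma$ maps onto a finite index subgroup of $P$. Therefore $P$ is virtually cyclic, and, since $P$ is infinite, the stabilizer meets $H$ in a finite group.
\end{proof}

In particular, if $H$ is finitely generated, point (ii) of the main theorem applies to every finitely generated subgroup $P$ of $F$ which is not virtually cyclic.

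\begin{theo}
Let $r\geq3$. For every sufficiently large $n$, the group $\Out(\burn rn)$ contains a free subgroup of rank two. If moreover $n$ is odd or divisible by a suitable power of two, this subgroup has finite index in its normalizer.
\end{theo}

\begin{proof}
By \cite[Th.~5.2]{BFH97} there is a hyperbolic group $\free r\rtimes\free 2$. It is torsion-free, and rigid by Lemma \ref{res:splitting}. Apply the main theorem with $P=F=\free2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:burnside}]
We apply the main theorem to the mapping torus $G$ of $\Phi$, with $P=F=\langle\Phi\rangle$. We only have to check that $G$ is rigid. If not, Lemma \ref{res:splitting} gives a $G$-tree $T$ on which $\free r$ acts minimally with trivial edge stabilizers. Some positive power of $\Phi$ acts trivially on the finite graph $T/\free r$. If a vertex stabilizer in $\free r$ is non-trivial, it is a proper free factor whose conjugacy class is preserved by this power. Otherwise $\free r$ is the fundamental group of the graph, and this power is trivial. Both cases contradict full irreducibility.
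\end{proof}

\subsection{The index of the image}\label{sec:index}

\begin{proof}[Proof of Theorem \ref{intro:index}]
If $h\in H\setminus\{1\}$, then $\langle h\rangle$ has finite index in $N_G(\langle h\rangle)$, so the $H$-conjugacy class of $\langle h\rangle$ has finite stabilizer in $F$. As $F$ is infinite, we obtain:
\begin{enumerate}
\item[$(*)$] no conjugacy class of infinite cyclic subgroups of $H$ has a finite orbit under $\Aut(H)$.
\end{enumerate}

Assume first that $H$ is neither a free product nor a closed surface group. It is a finitely generated, one-ended, torsion-free group whose maximal abelian subgroups are cyclic and malnormal. By \cite[Th.~9.5]{GL17}, it has an $\Aut(H)$-invariant JSJ tree over cyclic groups, whose non-abelian flexible vertex groups are fundamental groups of compact surfaces. By $(*)$ this tree is a point. If $H$ split over a cyclic group it would be flexible, hence free or a closed surface group. So $H$ is rigid, and the main theorem with $P=1$ gives the conclusion.

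For the converse we use Proposition \ref{res:centralizer} below. It says that, for a given free pair $U$ of $H$ and large odd $n$, the image of $\langle U\rangle$ in $G/H^n$ is infinite and has trivial centralizer. Thus the preimage of $F$ in $\Aut(H/H^n)$ meets the pointwise stabilizer of $U$ trivially. It suffices to choose $U$ so that this stabilizer is infinite.

\emph{First case: $H=J_1*J_2$.} The conjugacy class of $\langle[a,b]\rangle$ in $\free2=\langle a,b\rangle$ is invariant under all automorphisms. By $(*)$ we may therefore assume that $J_1$ is not cyclic, and we take $U$ in $J_1$. For $g\in J_1$, define an automorphism of $H$ which is the identity on $J_1$ as follows. If $J_2=\langle t\rangle$ is cyclic, it sends $t$ to $gt$. Otherwise it acts on $J_2$ as conjugation by $g$; in this case the image of $J_2$ in $H/H^n$ has trivial centralizer for large odd $n$. Either way, the induced automorphism of $H/H^n$ determines $g$ modulo $H^n$. Since $J_1$ has infinite image, we get infinitely many automorphisms fixing $U$.

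\emph{Second case: $H$ is a closed surface group.} The closed surface of Euler characteristic $-1$ is excluded by $(*)$, because it has a unique isotopy class of simple closed curves with orientable complement. Hence $H=\langle a,b\rangle*_{[a,b]=c}J$, where $J$ is free of rank at least two and $c$ has the form $\prod[c_i,d_i]$ or $\prod c_i^2$ in a basis of $J$. Take $U$ in $J$. For odd $n$, the projection $\langle a,b\rangle\to\burn2n$ extends to $H$: send $(c_1,d_1)$ to $(a,b)$, respectively $c_1$ to $[a,b]^{(n+1)/2}$, and kill the other generators.

The automorphism $a\mapsto ab$, $b\mapsto a$ has infinite order in $\Out(\burn2n)$ for large odd $n$ (see \cite{Che05} and \cite[Section 1]{Cou13}). Its square, composed with a suitable inner automorphism, fixes $[a,b]$, and so extends to $H$ by the identity on $J$. The extension fixes $U$. The map $H/H^n\to\burn2n$ shows that it has infinite order in $\Aut(H/H^n)$.
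\end{proof}

\paragraph{Example.} Every finitely presented group $F$ is the quotient of a torsion-free hyperbolic group by a non-trivial normal subgroup $H$ with property (T) \cite{OW07}. Such an $H$ is rigid. Hence $F$ is a finite index subgroup of $\Out(H/H^n)$ for all large odd $n$ and all large powers of two $n$.

\section{Small cancellation theory}\label{sec:sc}

\subsection{Hyperbolic spaces}

Let $X$ be a length space. We write $\gro xyz=\frac12(|x-z|+|y-z|-|x-y|)$. Let $\delta>0$ and assume that $X$ is $\delta$-hyperbolic, that is, $\gro xzt\geq\min\{\gro xyt,\gro yzt\}-\delta$ for all $x,y,z,t$. We use two standard consequences, in which $g$ is an isometry \cite[Section 2]{Cou14}:
\begin{align}
|s-t|&\leq\bigl||x-s|-|x-t|\bigr|+2\max\{\gro xys,\gro xyt\}+2\delta,\label{eq:two}\\
|gz-z|&\leq\max\{|gx-x|,|gy-y|\}+2\gro xyz+6\delta.\label{eq:convex}
\end{align}
The \emph{energy} of a finite tuple $S$ of isometries is $\inf_x\max_{s\in S}|sx-x|$. For a single isometry, it is the translation length. We put
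\[
\Fix_X(S,d)=\{x\in X : |sx-x|\leq d\text{ for all }s\in S\},\qquad D_X(S)=\diam\Fix_X(S,100\delta).
\]
The empty set has diameter zero.

A group of isometries is \emph{elementary} if its limit set has at most two points, and \emph{loxodromic} if it has exactly two. A group without loxodromic element has bounded orbits or is parabolic. In both cases $\Fix_X(S,100\delta)$ is non-empty for each finite subset $S$ of the group: take a quasi-centre of an orbit, respectively a point far along a quasi-geodesic ray ending at the fixed point. We refer to \cite[Section 3]{Cou16} and \cite[Section 2]{Cou18} for this material.

An action is \emph{acylindrical} if for every $d$ there are $L$ and $M$ such that at most $M$ elements move two given points at distance at least $L$ by at most $d$. Every element is then elliptic or loxodromic, and every non-elementary subgroup contains a free pair whose centralizer in the whole group is finite \cite{Osi16}.

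For a pair $U=(u,v)$ we set $U'=([u,v],[u,v^{-1}])$, where $[u,v]=u^{-1}v^{-1}uv$. If $U$ is free, then so is $U'$. The next lemma is the classical commutator estimate behind the Bestvina--Paulin argument.

\begin{lemm}\label{res:commutator}
For every pair $U$ of isometries and every $d\geq0$,
\[
\diam\Fix_X(U,d)\leq D_X(U')+4d+10\delta.
\]
\end{lemm}

\begin{proof}
Let $x,y\in\Fix_X(U,d)$ with $|x-y|>4d+10\delta$. Let $\gamma\colon[0,L]\to X$ be a path from $x$ to $y$, parametrized by arc length, with $L\leq|x-y|+\delta$. For $g\in\{u,v,v^{-1}\}$ put $\tau_g=|x-gy|-|x-y|$, so that $|\tau_g|\leq d$.

Let $t\in[d+4\delta,L-d-4\delta]$ and $z=\gamma(t)$. We have $\gro{gx}{gy}{gz}\leq\delta/2$, whereas $\gro x{gx}{gz}$ and $\gro y{gy}{gz}$ are at least $3\delta$. Hyperbolicity gives first $\gro x{gy}{gz}\leq3\delta/2$, then $\gro xy{gz}\leq5\delta/2$. Moreover
\[
|x-gz|=\tau_g+|x-z|-2\gro xyz+2\gro x{gy}{gz},
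\]
which differs from $|x-\gamma(t+\tau_g)|$ by at most $4\delta$. By \eqref{eq:two}, $|g\gamma(t)-\gamma(t+\tau_g)|\leq11\delta$.

For $t\in[2d+4\delta,L-2d-4\delta]$, the points $uv\gamma(t)$ and $vu\gamma(t)$ are therefore both within $22\delta$ of $\gamma(t+\tau_u+\tau_v)$. The same holds with $v^{-1}$ in place of $v$. So $\gamma(t)\in\Fix_X(U',44\delta)$, and $D_X(U')\geq|x-y|-4d-10\delta$.
\end{proof}

\subsection{The small cancellation theorem}

Let a group $G$ act by isometries on $X$. The \emph{cylinder} $Y_h$ of a loxodromic element $h$ is a canonical neighbourhood of the quasi-geodesics joining its fixed points $h^\pm\in\partial X$. It depends only on these two points. Let $\QQ$ be the set of pairs $(\langle h\rangle,Y_h)$, where $h$ runs over a conjugation invariant set of loxodromic elements, and let $K$ be the normal subgroup generated by these elements. We write $\inj(\QQ)$ for the infimum of their asymptotic translation lengths. We write $\Delta(\QQ)$ for the supremum, over two distinct pairs of $\QQ$, of the diameter of the intersection of the $5\delta$-neighbourhoods of their cylinders.

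The \emph{cone-off} $\dot X(\rho)$ is obtained from $X$ by attaching, for each pair of $\QQ$, a hyperbolic cone of radius $\rho$ along its cylinder. It is a length space on which $G$ acts. Let $V$ be the set of apices. We use the following facts \cite[Section 4]{Cou16}.
\begin{enumerate}[label=(C\arabic*)]
\item The inclusion of $X$ in $\dot X$ is $1$-Lipschitz. If $x,y\in X$ and $|x-y|_{\dot X}<2\rho$, then $|x-y|_X\leq\pi\sinh(|x-y|_{\dot X}/2)$.
\item Distinct apices are at distance at least $2\rho$, and $X$ is the set of points at distance at least $\rho$ from $V$. A point at distance $r\leq\rho$ from $V$ is at distance $\rho-r$ from $X$.
\end{enumerate}
The group $\bar G=G/K$ acts on $\bar X(\rho)=\dot X(\rho)/K$, with the metric $|\bar x-\bar y|=\inf_{g\in K}|gx-y|$. The images of apices are again called apices. The stabilizer of the image of $v\in V$ is the image of the stabilizer of $v$, and the latter preserves the corresponding pair $\{h^-,h^+\}$. We call $x\in\dot X$ \emph{regular} if $d(x,V)\geq\rho/2$.

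\begin{theo}[Small cancellation theorem, {\cite[Section 5]{Cou16}, \cite[Section 4]{Cou18}}]\label{res:sc}
There are universal positive constants $\delta_0,\delta_1,\Delta_0$ and $\rho_0\geq10^5\delta_1$ with the following property. Assume that $\rho\geq\rho_0$, $\delta\leq\delta_0$, $\Delta(\QQ)\leq\Delta_0$ and $\inj(\QQ)\geq10\pi\sinh\rho$. Then $\bar X(\rho)$ is a $\delta_1$-hyperbolic length space, and every non-trivial element of $K$ moves every regular point of $\dot X(\rho)$ by at least $\rho/10$.
\end{theo}

Assume these hypotheses until the end of this subsection. The quantity $D_{\bar X}$ is always defined with the constant $\delta_1$. The following observations are immediate.
\begin{enumerate}[label=(L\arabic*)]
\item If $\bar g$ moves $\bar x$ by less than $d$, it has a preimage moving $x$ by less than $d$. If $x$ is regular, at most one preimage moves $x$ by less than $\rho/20$.
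\item If a tuple $\bar S$ has no common fixed apex, then every point of $\Fix_{\bar X}(\bar S,d)$ is at distance at least $\rho-d/2$ from the apices.
\end{enumerate}

\begin{lemm}\label{res:lift}
There is a universal constant $B$ such that the following holds for every pair $\bar U$ of $\bar G$ without common fixed apex.
\begin{enumerate}
\item $D_{\bar X}(\bar U)\leq B+\sup_U D_X(U')$, where $U$ runs over the lifts of $\bar U$ to $G$.
\item If $\langle\bar U\rangle$ has no loxodromic element, then $\bar U$ has a lift $U$ such that $\langle U\rangle$ has no loxodromic element for its action on $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\bar Z=\Fix_{\bar X}(\bar U,100\delta_1)$. We may assume that it is non-empty; in (ii) this is automatic. By (L2) and (C2), every preimage $z$ of a point of $\Fix_{\bar X}(\bar U,110\delta_1)$ is regular and lies within $56\delta_1$ of a point $z^*$ of $X$. Choose $\bar x\in\bar Z$, a preimage $x$, and a lift $U$ moving $x$ by less than $111\delta_1$.

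We claim that every $\bar y\in\bar Z$ has a preimage $y$ moved by $U$ by less than $111\delta_1$. By \eqref{eq:convex}, there is a chain from $\bar x$ to $\bar y$ in $\Fix_{\bar X}(\bar U,110\delta_1)$ whose steps are shorter than $\delta_1$. Lift it to a chain $x=x_0,\dots,x_p=y$ with the same bound on the steps. If $u\in U$ moves $x_i$ by less than $111\delta_1$, it moves $x_{i+1}$ by less than $113\delta_1$. By (L1) it is then the preimage of $\bar u$ which moves $x_{i+1}$ by less than $111\delta_1$. The claim follows by induction.

By (C1), the points $x^*$ and $y^*$ lie in $\Fix_X(U,d_1)$, where $d_1=\pi\sinh(112\delta_1)$. Lemma \ref{res:commutator} gives
\[
|\bar x-\bar y|\leq|x^*-y^*|_X+112\delta_1\leq D_X(U')+4d_1+10\delta_0+112\delta_1.
\]
This proves (i).

For (ii), write an element $g\in\langle U\rangle$ as a word in $U$, with prefixes $1=g_0,\dots,g_p=g$. There is a point $\bar y\in\bar Z$ moved by at most $100\delta_1$ by all the $\bar g_i$. Let $y$ be the preimage given by the claim. If $g_i$ moves $y$ by less than $101\delta_1$, then $g_{i+1}$ moves it by less than $212\delta_1$, hence by less than $101\delta_1$ by (L1). So $g$ moves $y$ by less than $101\delta_1$, and $|gy^*-y^*|_X\leq d_1$. Translation lengths are thus bounded on $\langle U\rangle$, which rules out loxodromic elements.
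\end{proof}

\subsection{The approximating sequence}

From now on, $1\to H\to G\to F\to1$ is as in the main theorem and $X$ is the space on which $G$ acts. We write $\lambda X$ for $X$ with its metric multiplied by $\lambda$. The next statement summarizes Coulon's construction of periodic quotients, applied to the action of $H$ on $X$.

\begin{theo}[{\cite[Section 6]{Cou16}, \cite[Section 5]{Cou18}}]\label{res:sequence}
There are positive integers $\kappa,m,n_1$ and positive numbers $\varepsilon,\tau,A$ and $\lambda\leq1/2$, with $\delta:=\lambda\delta_1\leq\delta_0$, having the following property. Call $n\geq n_1$ \emph{admissible} if $\kappa$ divides $n$, or if $n$ is odd and $H$ is purely loxodromic. For every admissible $n$ there are groups $H_k$ acting on $\delta$-hyperbolic length spaces $X_k$, with $H_0=H$ and $X_0=\varepsilon X$, such that:
\begin{enumerate}
\item The family $\QQ_k$ of pairs $(\langle h^n\rangle,Y_h)$, where $h$ runs over all primitive loxodromic elements of $H_k$ with translation length at most a fixed threshold, satisfies $\Delta(\QQ_k)\leq\Delta_0$ and $\inj(\QQ_k)\geq\tau n\geq10\pi\sinh\rho_0$. If $K_k$ is the associated normal subgroup, then $H_{k+1}=H_k/K_k$ and $X_{k+1}=\lambda\bar X_k(\rho_0)$.
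\item $D_{X_k}(U)\leq A$ for every pair $U$ generating a non-elementary subgroup of $H_k$.
\item Every loxodromic subgroup of $H_k$ satisfies the law $[x^m,y^m]=1$.
\item The direct limit of the $H_k$ is $H/H^n$.
\end{enumerate}
If $H$ is purely loxodromic, $\kappa$ is a power of two.
\end{theo}

\paragraph{Remark.} Here is the dictionary with the references. The sequence is obtained by iterating the induction step of \cite[Section 6.1]{Cou16} for odd exponents, and that of \cite[Section 5.1]{Cou18} for even ones. Our $X_k$ are the rescaled spaces to which the small cancellation theorem is applied there. Each induction step involves a critical exponent, which may be taken arbitrarily large and is fixed before $n$. It determines $\lambda$ and the lower bound $\tau$ on the injectivity radius, so these do not depend on $n$.

Point (ii) is the bound given by the invariants called $A$ and $\nu$ in those papers. As for (iii), loxodromic subgroups are cyclic in the odd case. In the even case, the induction hypothesis on dihedral pairs embeds each of them in a product of dihedral groups and of a group taken from a fixed model collection, of finite exponent $\mu$. So any multiple $m$ of $2\mu$ will do. The even step requires $n$ to be divisible by $2^{\nu_0+2}\mu$ for a fixed integer $\nu_0$. When $H$ is purely loxodromic the model collection is trivial, and $\mu=1$.

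We choose $\kappa$ and $m$ divisible by the orders of all elliptic elements of $H$. Each element of the limit has trivial $n$-th power or is the image of an elliptic element, and only $n$-th powers have been killed. This gives (iv). The constants may differ between the odd and the even construction. We ignore this, since all our arguments can be run for each parity separately.

\medskip
The construction is equivariant under $G_0=G$. Indeed, suppose that $G_k$ acts on $X_k$ and contains $H_k$ as a normal subgroup. Then $\QQ_k$ is $G_k$-invariant, so $K_k$ is normal in $G_k$ and $G_{k+1}=G_k/K_k$ acts on $X_{k+1}$. We obtain exact sequences
\[
1\to H_k\to G_k\to F\to1,
\]
and the direct limit of the $G_k$ is $G/H^n$.

We shall also use cones larger than those of the construction. Say that $\rho\geq\rho_0$ is \emph{allowed} for $n$ if $10\pi\sinh\rho\leq\tau n$. Any given $\rho\geq\rho_0$ is allowed for all large $n$. In that case Theorem \ref{res:sc} applies to the action of $G_{k+1}$ on $\bar X_k(\rho)$, for every $k$. The natural maps $X_k\to\bar X_k(\rho)$ and $X_k\to X_{k+1}$ are equivariant and $1$-Lipschitz.

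\subsection{A Margulis lemma}

For a pair $U=(u,v)$ put $w(U)=[u^m,v^m]$ and $W(U)=w(U'')$. Both are non-trivial when $U$ is free.

\begin{lemm}\label{res:law}
The law $w=1$ holds in every elementary subgroup of $H_k$, and in the stabilizer in $H_{k+1}$ of every apex of $\bar X_k(\rho)$.
\end{lemm}

\begin{proof}
The stabilizer of an apex is the image of a loxodromic subgroup of $H_k$, so the second assertion follows from Theorem \ref{res:sc}(iii). For the first one, it remains to show that $w(U)=1$ whenever $\langle U\rangle\subset H_k$ has no loxodromic element. For $k=0$ this follows from the choice of $m$. Such a pair in $H_{k+1}$ either fixes an apex or, by Lemma \ref{res:lift}(ii), lifts to such a pair in $H_k$. We conclude by induction.
\end{proof}

We say that we are in the \emph{hyperbolic case} if $G$ is a hyperbolic group and $X$ is its Cayley graph. A pair $U$ of $G_k$ is \emph{transverse} if its image in $F$ is free. If $U$ is transverse, then so are $U'$ and all lifts of $U$.

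\begin{lemm}\label{res:transverse}
In the hyperbolic case there is a number $A'$, independent of $n$ and $k$, such that $D_{X_k}(U)\leq A'$ for every transverse pair $U$ of $G_k$. Moreover, no transverse pair of $G_{k+1}$ fixes an apex of $\bar X_k(\rho)$.
\end{lemm}

\begin{proof}
Up to conjugacy, only finitely many pairs $U$ of $G$ have $\Fix_{X_0}(U,100\delta)$ non-empty. If this set is unbounded, infinitely many elements of $G$ conjugate $U$ into a fixed finite set, so $U$ has infinite centralizer and is not free. We can therefore choose $A'\geq B$ such that the bound holds for $k=0$.

Assume that the bound holds for $k$. A transverse pair of $G_{k+1}$ fixing an apex would lift to a transverse pair $(u,v)$ of $G_k$ preserving $\{h^-,h^+\}$ for some loxodromic $h$. Then $U=(u^2,v^2)$ is transverse and fixes both $h^-$ and $h^+$, so it moves the points of an $\langle h\rangle$-orbit by a bounded amount. By Lemma \ref{res:commutator}, $D_{X_k}(U')$ is infinite, a contradiction. Hence Lemma \ref{res:lift}(i) applies to any transverse pair $\bar U$ of $G_{k+1}$, and
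\[
D_{X_{k+1}}(\bar U)=\lambda D_{\bar X_k(\rho_0)}(\bar U)\leq\lambda(B+A')\leq A'.\qedhere
\]
\end{proof}

A \emph{standard action} is either the action of $G_0$ on $X_0$, or the action of $G_{k+1}$ on $\bar X_k(\rho)$ for some admissible $n$, some $k$ and some allowed $\rho$. All these spaces are $\delta_1$-hyperbolic.

\begin{prop}\label{res:margulis}
There is a number $C$ with the following property. Consider a standard action of $G_j$ on a space $Y$, and a pair $U$ of $G_j$. Assume that $U$ lies in $H_j$ and $W(U)\neq1$, or that we are in the hyperbolic case and $U$ is transverse. Then $\diam\Fix_Y(U,d)\leq4d+C$ for all $d\geq0$.
\end{prop}

\begin{proof}
By Lemma \ref{res:commutator} it suffices to bound $D_Y(U')$. Under the first assumption, $\langle U'\rangle$ does not satisfy the law $w=1$. If $j=0$, it is non-elementary by Lemma \ref{res:law}, and $D_Y(U')\leq A$. If $j=k+1$, the pair $U'$ fixes no apex by the same lemma. Any lift $R$ of $U'$ lies in $H_k$ and satisfies $w(R')\neq1$, so that $D_{X_k}(R')\leq A$. Lemma \ref{res:lift}(i) gives $D_Y(U')\leq A+B$. Under the second assumption, Lemmas \ref{res:transverse} and \ref{res:lift}(i) give $D_Y(U')\leq A'+B$.
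\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The integer $\kappa$ is the one given by Theorem \ref{res:sequence}. Energies of tuples of $G$ are measured in $X_0$.

\subsection{The kernel}

\begin{lemm}\label{res:survive}
Let $g\in G\setminus\{1\}$. For all large admissible $n$, we have $g\notin H^n$.
\end{lemm}

\begin{proof}
Fix $x\in X_0$ and $\rho\geq\rho_0$ with $\rho>10|gx-x|$. Let $n$ be such that $\rho$ is allowed. The image of $x$ in $X_k$ is a regular point of $\dot X_k(\rho)$, and $g$ moves it by less than $\rho/10$. So if $g$ is non-trivial in $G_k$, it does not belong to $K_k$, and it is non-trivial in $G_{k+1}$.
\end{proof}

\begin{lemm}\label{res:conjugacy}
Let $S$ be a finite tuple of $G$ containing a free pair $U$ of $H$, and let $r>0$. The following holds for all large admissible $n$. If a tuple $S_1$ of $G$ has energy less than $r$ and has the same image as $S$ in $G/H^n$, then $S_1=tSt^{-1}$ for some $t\in H^n$.
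\end{lemm}

\begin{proof}
Increasing $r$, we may assume that $S$ also has energy less than $r$. Fix $\rho\geq\rho_0$ with $\rho/10>10r+2C+2$. Take $n$ so large that $\rho$ is allowed and $W(U)\notin H^n$. Let $M_k$ be the image of $H^n$ in $G_k$. It contains $K_k$. The tuples $S$ and $S_1$ are equal in $G_k$ for large $k$. It is therefore enough to prove that if $S_1=\bar tS\bar t^{-1}$ in $G_{k+1}$ with $\bar t\in M_{k+1}$, then $S_1=tSt^{-1}$ in $G_k$ for some $t\in M_k$.

Since $X_0\to X_k$ is $1$-Lipschitz, there are points $x\in\Fix_{X_k}(S,r)$ and $x_1\in\Fix_{X_k}(S_1,r)$. In $\bar X_k(\rho)$, both $\bar x$ and $\bar t^{-1}\bar x_1$ are moved by at most $r$ by $U$. By Proposition \ref{res:margulis}, $|\bar t\bar x-\bar x_1|\leq4r+C$. Hence $\bar t$ has a preimage $t$, necessarily in $M_k$, such that $|tx-x_1|<4r+C+1$ in $\dot X_k(\rho)$. Let $s$ and $s_1$ be corresponding entries of $S$ and $S_1$. The element $s_1^{-1}tst^{-1}$ belongs to $K_k$ and moves the regular point $x_1$ by at most $2r+2(4r+C+1)<\rho/10$. It is therefore trivial.
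\end{proof}

\begin{prop}\label{res:centralizer}
Let $S$ be a finite tuple of $H$ containing a free pair $U$. For all large admissible $n$, the image of $\langle S\rangle$ in $G/H^n$ is infinite, and its centralizer is the image of $Z_G(S)$.
\end{prop}

\begin{proof}
A finite subgroup of $H/H^n$ lifts isomorphically to some $H_k$, so it satisfies $w=1$ by Lemma \ref{res:law}. As $w(U)\notin H^n$ for large $n$, the first assertion follows. Suppose that $g\in G$ centralizes $S$ modulo $H^n$. The tuple $gSg^{-1}$ has the same energy as $S$, whatever $g$ is. By Lemma \ref{res:conjugacy} it equals $tSt^{-1}$ for some $t\in H^n$, and $g\in tZ_G(S)$.
\end{proof}

\begin{proof}[Proof of point (i) of the main theorem]
The group $H$ contains a free pair with finite centralizer in $G$. Adding finitely many elements of $H$, we obtain a tuple $S$ with $Z_G(S)=Z_G(H)$. In particular $Z_G(H)$ is a finite normal subgroup of $G$. Its image in $F$ is the kernel of $F\to\Out(H)$.

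Choose $n_2\geq\max\{n_1,\kappa\}$ such that Proposition \ref{res:centralizer} holds for $S$ and all admissible $n\geq n_2$. For such an $n$, an element $g\in G$ which induces an inner automorphism of $H/H^n$ belongs to $HZ_G(H)$. So the two kernels coincide. They also coincide for every multiple $n'$ of $n$, because an automorphism of $H$ which is inner on $H/H^{n'}$ is inner on $H/H^n$.

Finally, let $H$ be purely loxodromic, so that $\kappa$ is a power of two. For any integer at least $n_2^2$, either its odd part or the largest power of two dividing it is at least $n_2$. That divisor is admissible, which completes the proof.
\end{proof}

\subsection{A bound on the energy}

We are now in the hyperbolic case. Let $\Gamma$ be a rigid subgroup of $G$ containing $H$. Fix a finite generating tuple $S$ of $\Gamma$ which contains a free pair $U_0$ of $H$. Let $\LL$ be the free group on $S$ and $q\colon\LL\to\Gamma$ the projection. As $\Gamma$ need not be finitely presented, we work with homomorphisms defined on $\LL$. We call $\psi\colon\LL\to G_j$ an \emph{$\ell$-approximation} if
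\begin{enumerate}[label=(A\arabic*)]
\item for every $z\in\LL$ of length at most $\ell$, we have $\psi(z)=1$ if and only if $q(z)=1$;
\item $\psi^{-1}(H_j)=q^{-1}(H)$.
\end{enumerate}
The energy of $\psi$ is that of $\psi(S)$.

We need the following corollary of the main theorem of Guirardel \cite{Gui08}, stated in the introduction of that paper. Call a group \emph{small} if it contains no free pair. Consider a finitely generated group whose small subgroups are finitely generated. If it acts non-trivially and minimally on an $\R$-tree with small arc stabilizers, then it splits over a small subgroup.

\begin{prop}\label{res:energy}
There are numbers $\ell$ and $E$ such that, for every standard action of a group $G_j$, every $\ell$-approximation $\LL\to G_j$ has energy less than $E$.
\end{prop}

\begin{proof}
Otherwise, for each $i\geq1$ there are a standard action on a space $Y_i$ and an $i$-approximation $\psi_i$ with energy $e_i\geq i$. Choose a base point in $\Fix_{Y_i}(\psi_i(S),2e_i)$. An ultralimit $T$ of the pointed spaces $e_i^{-1}Y_i$ is an $\R$-tree on which $\LL$ acts. Every point of $T$ is moved by at least $1$ by some generator. By (A1), the action factors through $\Gamma$.

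We claim that arc stabilizers are small. Suppose that a free subgroup $\Lambda\subset\Gamma$ of rank two fixes distinct points $x=\lim x_i$ and $y=\lim y_i$. If $\Lambda\cap H$ is trivial, let $U$ be a pair of $\LL$ which maps to a basis of $\Lambda$. By (A2), all the pairs $\psi_i(U)$ are transverse. If $\Lambda\cap H$ is non-trivial, it is a non-trivial normal subgroup of $\Lambda$, so it contains a free pair. Let $U$ be a lift of this pair to $\LL$. By (A2), $\psi_i(U)$ lies in the image of $H$, and by (A1), $W(\psi_i(U))\neq1$ for large $i$.

In both cases Proposition \ref{res:margulis} gives $|x_i-y_i|\leq4d_i+C$ for large $i$, where $d_i$ is the largest displacement of $x_i$ or $y_i$ under $\psi_i(U)$. Along the ultrafilter $d_i/e_i$ tends to zero. Hence $x=y$, a contradiction which proves the claim.

The small subgroups of $\Gamma$ are virtually cyclic. Guirardel's result, applied to the minimal subtree of $T$, now contradicts the rigidity of $\Gamma$.
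\end{proof}

\subsection{Lifting automorphisms}

We write $\Aut(\Gamma,H)$ for the group of automorphisms $\beta$ of $\Gamma$ such that $\beta(H)=H$, and $c_g$ for conjugation by $g$.

\begin{theo}\label{res:lifting}
The automorphisms $c_g$, $g\in N_G(\Gamma)$, form a finite index subgroup of $\Aut(\Gamma,H)$. For all large admissible $n$, the map
\[
\Aut(\Gamma,H)\longrightarrow\Aut(\Gamma/H^n,H/H^n)
\]
is onto, and its kernel is $\{c_t : t\in H^n\}$.
\end{theo}

\begin{proof}
Let $\ell$ and $E$ be given by Proposition \ref{res:energy}. We may assume that $\ell$ is at least the length of the word $w$. Let $\mathcal M$ be the set of $\ell$-approximations $\LL\to G$. It does not depend on $n$. Its elements have energy less than $E$, and $G$ acts properly and cocompactly on $X_0$. Hence $\mathcal M$ is a finite union of $G$-conjugacy classes.

If $\beta\in\Aut(\Gamma,H)$, then $\beta\circ q\in\mathcal M$. Two automorphisms giving the same conjugacy class differ by some $c_g$ with $g\in N_G(\Gamma)$. This proves the first assertion. Moreover $\beta(S)$ has energy less than $E$, so the description of the kernel follows from Lemma \ref{res:conjugacy}. It remains to prove surjectivity.

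\paragraph{Choice of the exponent.} Fix $\rho\geq\rho_0$ with $\rho>10\ell E$. For all large admissible $n$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item The radius $\rho$ is allowed, and no non-trivial element of $\Gamma$ of $S$-length at most $\ell$ belongs to $H^n$.
\item If $\psi\in\mathcal M$ satisfies $\psi^{-1}(H^n)=q^{-1}(H^n)$, then $\ker\psi=\ker q$.
\item If $\psi\in\mathcal M$ satisfies $\psi(q^{-1}(H))H^n=H$, then it satisfies this equality for infinitely many admissible exponents.
\end{enumerate}
Condition (a) follows from Lemma \ref{res:survive}. Conditions (b) and (c) depend only on the conjugacy class of $\psi$, so there are finitely many $\psi$ to consider. For (b), if $\ker\psi\neq\ker q$, choose $z$ such that exactly one of $\psi(z)$ and $q(z)$ is trivial. For large $n$ the other one is not in $H^n$, so $\psi$ does not satisfy the premise. For (c), if the equality holds for only finitely many admissible exponents, take $n$ larger than all of them.

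\paragraph{Descent.} Let $\alpha\in\Aut(\Gamma/H^n,H/H^n)$, and define $\theta\colon\LL\to G/H^n$ by $\theta(z)=\alpha(q(z)H^n)$. Since $\LL$ is free, $\theta$ lifts to $G$, and hence to every $G_j$. These lifts satisfy (A2). By (a), they do not kill any word of length at most $\ell$ outside $\ker q$. For large $j$ they kill the finitely many words of length at most $\ell$ in $\ker q$. So $\theta$ lifts to an $\ell$-approximation with values in some $G_j$.

Suppose that $\bar\psi\colon\LL\to G_{k+1}$ is an $\ell$-approximation lifting $\theta$. By Proposition \ref{res:energy}, some point $\bar x\in\bar X_k(\rho)$ is moved by less than $E$ by $\bar\psi(S)$. The pair $\bar\psi(U_0)$ lies in $H_{k+1}$ and $w(\bar\psi(U_0))\neq1$, so it fixes no apex by Lemma \ref{res:law}. By (L2), any preimage $x$ of $\bar x$ is regular. Define $\psi\colon\LL\to G_k$ by sending each generator $s$ to a preimage of $\bar\psi(s)$ which moves $x$ by less than $E$.

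If $z\in\ker q$ has length at most $\ell$, then $\psi(z)$ belongs to $K_k$ and moves $x$ by at most $\ell E<\rho/10$. Thus $\psi(z)=1$. The other implication of (A1), as well as (A2), is inherited from $\bar\psi$. So $\psi$ is again an $\ell$-approximation lifting $\theta$.

By descending induction, $\theta$ lifts to some $\psi\in\mathcal M$. Then $\psi^{-1}(H^n)=\ker\theta=q^{-1}(H^n)$. By (b), $\psi=\beta\circ q$ for an injective homomorphism $\beta\colon\Gamma\to G$. As $\beta$ lifts $\alpha$, we have
\[
\beta(\Gamma)\subset\Gamma,\qquad\beta^{-1}(H)=H,\qquad\beta(H)H^n=H.
\]

\paragraph{The lift is an automorphism.} All the maps $\beta^a\circ q$, $a\geq0$, belong to $\mathcal M$. So $\beta^a=c_g\circ\beta^b$ for some $a>b\geq0$ and $g\in G$. In other words, the endomorphisms $\beta^{a-b}$ and $c_g$ of $H$ agree on $\beta^b(H)$.

By (c), there are infinitely many admissible $n'$ such that $\beta$, and hence $\beta^b$, induces a surjective endomorphism of $H/H^{n'}$. For each of them, $\beta^{a-b}$ and $c_g$ induce the same endomorphism of $H/H^{n'}$. Thus, for every $h\in H$, the element $c_g(h)^{-1}\beta^{a-b}(h)$ lies in $H^{n'}$ for infinitely many admissible $n'$. It is trivial by Lemma \ref{res:survive}. Therefore $\beta^{a-b}(H)=gHg^{-1}=H$, and $\beta(H)=H$. Finally, $\beta$ and $\alpha$ induce the same map on $\Gamma/H$, and this map is bijective. So $\beta$ is an element of $\Aut(\Gamma,H)$ lifting $\alpha$.
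\end{proof}

\begin{proof}[Proof of point (ii) of the main theorem]
Let $\Gamma$ be the preimage of $P$ in $G$. The finite normal subgroup $Z_G(H)$ is trivial. So conjugation identifies $\Gamma$ with the full preimage of $P$ in $\Aut(H)$. For $\beta\in\Aut(\Gamma,H)$ and $\gamma\in\Gamma$, we have $c_{\beta(\gamma)}=\beta c_\gamma\beta^{-1}$ on $H$. Hence restriction to $H$ identifies $\Aut(\Gamma,H)$ with the normalizer of $\Gamma$ in $\Aut(H)$, and
\[
N_{\Out(H)}(P)=\Aut(\Gamma,H)/\{c_h : h\in H\}.
\]
For large admissible $n$, the centralizer of $H/H^n$ in $G/H^n$ is trivial as well, by Proposition \ref{res:centralizer} applied to a finite tuple of $H$ with trivial centralizer in $G$. The same argument then gives
\[
N_{\Out(H/H^n)}(P)=\Aut(\Gamma/H^n,H/H^n)/\{c_h : h\in H/H^n\}.
\]
By Theorem \ref{res:lifting}, the natural map between these two groups is an isomorphism, and $N_F(P)=N_G(\Gamma)/H$ has finite index in them. If $H$ is torsion-free, it is purely loxodromic. Then $\kappa$ is a power of two and all large odd integers are admissible.
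\end{proof}

\end{document}
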